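\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{ansatz}{Ansatz}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}

\title{Asymptotic independence at every load for join the shortest queue networks with sufficiently many choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a join the shortest queue network, jobs arrive at rate $\alpha N$, $\alpha<1$, and each job joins the shortest of $D$ queues sampled from $N$. Service times have a general distribution with mean $1$. The ansatz of Bramson, Lu and Prabhakar asserts that, in equilibrium, the queues become independent as $N\to\infty$, with a common law given by the unique equilibrium environment. Except at small loads, it has been proved only for special service distributions, for which the network is monotone.

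We show that, for every $\alpha<1$, there is a $D_0(\alpha)$ such that the ansatz holds for every fixed $D\ge D_0(\alpha)$ and \emph{every} service distribution, under each of the FIFO, processor sharing and LIFO disciplines. It suffices that $D^2\alpha^D\le 1/10$. In this range, the doubly exponential, exponential and power law tails derived under the ansatz for FIFO hold unconditionally. Under processor sharing and LIFO, the limiting queue length is insensitive to the service distribution, with an error of order $N^{-1/2}$ that is uniform over all such distributions. We also prove the ansatz for every local nonidling discipline when $D^2\alpha^Dm_2\le1/10$, where $m_2$ is the second moment of the service time, and show that some dependence on the service distribution is necessary in this generality.
\end{abstract}

\section{Introduction}\label{sec1}

We study \emph{join the shortest queue} (JSQ) networks with $N$ single-server queues. Jobs enter according to a Poisson process of rate $\alpha N$, where $0<\alpha<1$. Each job samples $D\ge2$ distinct queues uniformly at random and joins the one holding the fewest jobs, with ties broken uniformly. The service times are i.i.d., with a distribution $F$ on $(0,\infty)$ of mean $1$. Every server works at rate $1$, and a job departs once it has been served. The three standard service disciplines are first-in, first-out (FIFO), processor sharing (PS) and preemptive-resume last-in, first-out (LIFO).

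Write $P_k^{(N)}$ for the equilibrium probability that a given queue holds at least $k$ jobs. For exponential $F$, Vvedenskaya et al.~\cite{VDK} proved that
\begin{equation}\label{vdk}
\lim_{N\to\infty}P_k^{(N)}=\alpha^{(D^k-1)/(D-1)};
\end{equation}
see also Mitzenmacher \cite{M}. To treat general $F$, Bramson et al.~\cite{BLP1} proposed the following ansatz, whose precise form is given in Section~\ref{sec2}:
\begin{equation}\label{ans}
\parbox{0.82\textwidth}{As $N\to\infty$, the equilibrium states of finitely many given queues converge to independent copies of the equilibrium environment, which is unique.}
\end{equation}
An equilibrium environment is a law that is stationary for a single queue when that queue competes for jobs against independent samples from the same law.

Much of what is believed about JSQ networks with general service times rests on (\ref{ans}). Assuming it, \cite{BLP1} showed that (\ref{vdk}) holds for every $F$ under PS and LIFO, a property known as \emph{asymptotic insensitivity}. Again assuming it, \cite{BLP3} showed that under FIFO the tail of the queue length can be doubly exponential, exponential or polynomial, according to the tail of $F$.

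The ansatz itself was established for JSQ networks by Bramson et al.~\cite{BLP2} in two cases. In the first, the discipline is FIFO and $F$ has a decreasing hazard rate. In the second, $F$ has a finite second moment and $\alpha$ is sufficiently small. Under PS, Kielanski--Van Houdt \cite{KV} proved asymptotic insensitivity among mixtures of two exponential distributions. Those of these results that allow high loads depend on monotonicity.

For wider classes of $F$, Aghajani--Ramanan \cite{AR} obtained the hydrodynamic limit under FIFO on finite time intervals. Agarwal--Ramanan \cite{AgR} characterized its invariant states and left convergence of the equilibria as a conjecture. The preprint \cite{FJL} announces asymptotic insensitivity in general. Its correlation bounds grow exponentially in time, and bounds of this kind do not by themselves control the equilibrium; the later paper \cite{KV} treats the question as open. In related directions, Foss--Stolyar \cite{FS} treated the join-idle-queue rule for general $F$ when $\alpha<1/2$, and Liu et al.~\cite{LGY} treated two-phase Coxian service times when $D$ grows with $N$.

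In this article, we prove the ansatz at every load, with no assumption on $F$ beyond its mean, provided that $D$ exceeds a constant depending only on the load. Our main results are Theorems \ref{thmF}, \ref{thmP} and \ref{thmG}. In each of them, $\alpha$ and $D$ stay fixed as $N\to\infty$. We write $B_k$ for the number of queues with at least $k$ jobs.

\begin{thm}\label{thmF}
Consider a family of JSQ networks with the FIFO discipline and an arbitrary service distribution $F$ of mean $1$. If
\begin{equation}\label{condF}
D^2\alpha^D\le 1/e,
\end{equation}
then the ansatz holds. Moreover, in equilibrium, $E|B_1/N-\alpha|\le C_1N^{-1/2}$, where $C_1$ depends only on $\alpha$ and $D$.
\end{thm}

Under (\ref{condF}), the probability that a job must wait is therefore $\alpha^D+O(N^{-1/2})$, uniformly in $F$. Also, the limits $P_k=\lim_NP_k^{(N)}$ exist, and Theorems 1.1--1.3 of \cite{BLP3} apply to them with no unproved hypothesis. Thus, set $\bar F=1-F$ and suppose that $\log\bar F(s)/\log s\to-\beta$. If $\beta>D/(D-1)$, then $P_k$ decays doubly exponentially. If $1<\beta<D/(D-1)$, then
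\[
\lim_{k\to\infty}\frac{\log(1/P_k)}{\log k}=\frac{\beta-1}{1-(D-1)(\beta-1)}.
\]
If $\bar F(s)\asymp s^{-D/(D-1)}$, then $\log(1/P_k)\asymp k$. In the last two cases $F$ has infinite variance, so the small-load result of \cite{BLP2} does not apply at any $\alpha$.

\begin{thm}\label{thmP}
Consider a family of JSQ networks with the PS or LIFO discipline and an arbitrary service distribution $F$ of mean $1$. If
\begin{equation}\label{condP}
D^2\alpha^D\le 1/10,
\end{equation}
then the ansatz holds. Moreover, in equilibrium, for all $k\ge1$ and $N\ge D$,
\begin{equation}\label{insens}
E\bigl|B_k/N-\alpha^{(D^k-1)/(D-1)}\bigr|\le C_2k^2N^{-1/2},
\end{equation}
where $C_2$ depends only on $\alpha$ and $D$.
\end{thm}

Theorem \ref{thmP} gives asymptotic insensitivity in a strong form, since (\ref{vdk}) holds even if $F$ varies arbitrarily with $N$.

The third theorem allows any nonidling discipline that uses only the history of the current busy period at its own queue. The discipline may use the service times, as shortest remaining processing time does. Set $m_2=\int s^2F(ds)$.

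\begin{thm}\label{thmG}
Consider a family of JSQ networks with an arbitrary local nonidling discipline. If
\begin{equation}\label{condG}
D^2\alpha^Dm_2\le 1/10,
\end{equation}
then the ansatz holds.
\end{thm}

Here some dependence on $F$ is unavoidable. Proposition \ref{propEx} shows that, whenever $D\alpha^D<1$, there are a bounded service distribution and a local discipline with two equilibrium environments.

For each $\alpha<1$, conditions (\ref{condF}) and (\ref{condP}) hold for all but finitely many $D$, as does (\ref{condG}) if $m_2<\infty$. The number of choices required is
\[
D_0(\alpha)\sim\frac{2}{1-\alpha}\log\frac1{1-\alpha}\qquad\text{as }\alpha\nearrow1.
\]
For example, at $\alpha=0.9$, Theorem \ref{thmF} covers all $D\ge100$ and Theorem \ref{thmP} covers all $D\ge112$. The theorems do not cover all loads for a given $D$. For $D=2$, they reach only to about $\alpha=0.30$ and $\alpha=0.15$, respectively, and we make no claim outside the stated ranges.

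We next indicate the difficulty and the method. Each queue is sampled at rate $\alpha D$, and each sample links it to $D-1$ others, so the set of queues that can influence it grows rapidly when $D$ is large. On the other hand, if a fraction $x$ of the queues is busy, a busy queue receives jobs at rate at most $\alpha Dx^{D-1}$. The interaction is therefore weak while $x$ stays away from $1$. Conservation of work says only that $x$ has mean $\alpha$. It leaves open that synchronized service completions drive $x$ close to $1$ again and again, with each episode storing the work that causes the next.

Our first step rules this out for all $F$ and all disciplines. We fold the jobs that join busy queues at ordinary times into enlarged, independent service times for the other jobs. We then apply a maximum principle to the remaining backlog. Our second step couples the network to $N$ independent queues by pairing busy periods, rather than servers, and shows that a suitable distance between the two systems has negative drift. Both steps are carried out at finite $N$, and neither uses monotonicity of the network.

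Section \ref{sec2} gives the definitions and constructs equilibrium environments. The bound on the number of busy queues is proved in Section \ref{sec3}, and the coupling is introduced in Section \ref{sec4}. Sections \ref{sec5}, \ref{sec6} and \ref{sec7} contain the proofs of Theorems \ref{thmF}, \ref{thmP} and \ref{thmG}.

\subsection*{Notation}
Constants $C_1,C_2,\ldots$ depend only on $\alpha$ and $D$. Throughout,
\[
\rho=D^2\alpha^D,\qquad \kappa=D\alpha^D,\qquad b=\frac{\alpha D}{D-1},\qquad \varepsilon=\alpha Db^{D-1}=\frac{\rho}{D}\Bigl(1+\frac1{D-1}\Bigr)^{D-1}.
\]
Since $m_2\ge1$, each of our three conditions implies $\rho\le1/e$. In that case $b^D\le4\alpha^D<1$ and $\varepsilon<e\rho/D\le1/D$. Noting that $\varepsilon=\rho$ for $D=2$, we obtain
\begin{equation}\label{par}
\varepsilon\le\rho,\qquad D\varepsilon<e\rho,\qquad \alpha/(1-\varepsilon)<b<1.
\end{equation}

\section{The state space, cavity processes and the ansatz}\label{sec2}

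The state of a queue is $0$ if the queue is empty. Otherwise it is the list of the jobs that have arrived during the current busy period, each recorded with its service time and the time since its arrival. Let $S$ be the set of these states. A \emph{local nonidling discipline} is a measurable rule that divides the full capacity of the server among the jobs present, as a function of the state. The number of jobs $z$, their residual service times, the workload $w$ and the age of the busy period are all functions of the state. Convergence in total variation on $S$ therefore implies the same for the coarser state used in \cite{BLP3}.

The network is a Markov process $X$ on $S^N$ that regenerates whenever all queues are empty. Its mean regeneration time is finite for $\alpha<1$. This follows from Foss--Chernova \cite{FC} for FIFO, and from Bramson \cite{B} for a general class of nonidling disciplines that includes PS and LIFO. The ansatz presupposes an equilibrium, so for a discipline outside that class we take this finiteness as given. The equilibrium $\cE^{(N)}$ is exchangeable, and $\cE^{(N,n)}$ denotes its projection onto $n$ queues.

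Each set of $D$ queues is sampled at rate $\nu=\alpha N/\binom ND$. We will often use
\begin{equation}\label{binom}
\nu\binom{n-1}{D-1}=\alpha D\binom{n-1}{D-1}\Big/\binom{N-1}{D-1}\le\alpha D(n/N)^{D-1},\qquad 1\le n\le N.
\end{equation}

\subsection*{Equilibrium environments}
Let $\cH$ be a probability measure on $S$, and set $P_k=\cH(z\ge k)$. The \emph{cavity process} in the environment $\cH$ is a single queue, with the given $F$ and discipline, that is offered jobs at rate $\alpha D$. It accepts a job if the JSQ rule selects it over $D-1$ independent samples from $\cH$. Breaking ties by independent uniform variables, one finds that its arrival rate when it holds $k$ jobs is
\begin{equation}\label{rates}
\alpha_k=\alpha D\int_0^1\bigl(P_{k+1}+u(P_k-P_{k+1})\bigr)^{D-1}du.
\end{equation}
Consequently,
\begin{equation}\label{rates2}
\alpha_k\le\alpha DP_k^{D-1},\qquad \alpha_k(P_k-P_{k+1})=\alpha(P_k^D-P_{k+1}^D).
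\end{equation}
If $\cH$ is stationary for this process, it is called an \emph{equilibrium environment}. The precise form of (\ref{ans}) is as follows.

\begin{ansatz}
There is exactly one equilibrium environment $\cH$, and, for each $n$, $\cE^{(N,n)}\to\cH^{\otimes n}$ in total variation as $N\to\infty$.
\end{ansatz}

\begin{lem}\label{lemEnv}
Suppose that $\kappa<1$. Then an equilibrium environment exists. Every equilibrium environment $\cH$ satisfies $P_1=\alpha$ and
\begin{equation}\label{wbar}
\bar w:=\int w\,d\cH\le\frac{\alpha m_2}{2(1-\kappa)^2}.
\end{equation}
Under PS or LIFO, it also satisfies $P_k=\alpha^{(D^k-1)/(D-1)}$ for all $k$.
\end{lem}

\begin{proof}
Let $\cK$ be the set of nonnegative nonincreasing sequences $P=(P_k)_{k\ge1}$ with $P_1=\alpha$. It is convex, and compact in the product topology. For $P\in\cK$, the rates (\ref{rates}) satisfy $\alpha_k\le\kappa$ for $k\ge1$. Start a busy period with one job and these rates, and let $V_k$ be the time it spends with at least $k$ jobs.

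This busy period can be constructed by thinning the arrivals of an $M/G/1$ busy period with arrival rate $\kappa$, which has mean length $1/(1-\kappa)$ and contains finitely many jobs. By dominated convergence, $EV_k$ is continuous in $P$, and $EV_k\to0$ as $k\to\infty$. Also $EV_1\ge1$. By the Schauder--Tychonoff theorem, the map
\begin{equation}\label{Phi}
\Phi(P)=(\alpha EV_k/EV_1)_{k\ge1}
\end{equation}
has a fixed point in $\cK$. At a fixed point, (\ref{rates2}) shows that the mean work done in a busy period is
\[
EV_1=1+\sum_{k\ge1}\alpha_k(EV_k-EV_{k+1})=1+\alpha^DEV_1.
\]
With $P_0=1$, an idle period has mean $1/\alpha_0=(1-\alpha)/[\alpha(1-\alpha^D)]$. A full cycle therefore has mean $EV_1/\alpha$. The stationary law of the queue then has tails $\alpha EV_k/EV_1=P_k$, and so it is an equilibrium environment.

Now let $\cH$ be any equilibrium environment. By (\ref{rates2}), the mean arrival rate of the stationary cavity process is $\alpha$. The increment of its workload over a unit interval is thus integrable, with mean $\alpha-P_1$. An integrable difference of two identically distributed finite random variables has mean $0$, as one sees by truncation. So $P_1=\alpha$, and $\alpha_k\le\kappa$ for $k\ge1$.

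Busy periods begin at rate at most $\alpha$. The integral of the workload over one of them is bounded by the corresponding integral for the above $M/G/1$ queue. By the Pollaczek--Khinchine formula, the latter has mean $m_2/[2(1-\kappa)^2]$. This gives (\ref{wbar}).

Finally, we use the insensitivity of a single PS or LIFO queue, as in \cite{BLP1}. If such a queue has mean service time $1$ and arrival rate $\alpha_k$ when $k$ jobs are present, then its stationary queue length probabilities satisfy $p_{k+1}=\alpha_kp_k$, whatever $F$ is (see \cite{K,Z}). Summing this identity and using (\ref{rates2}) gives $P_{k+1}=\alpha P_k^D$.
\end{proof}

To prove the ansatz, it now suffices to fix an arbitrary equilibrium environment $\cH$ and show that $\cE^{(N,n)}\to\cH^{\otimes n}$. Uniqueness follows because a sequence has only one limit.

\subsection*{Time averages}
Given $\cH$, let $Y$ consist of $N$ independent cavity processes in the environment $\cH$. From now on, $X$ and $Y$ start with all queues empty. For a nonnegative process $f$, set
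\[
\av f=\limsup_{T\to\infty}\frac1T\int_0^TE[f(t)]\,dt.
\]
This functional is subadditive. If $f$ is a bounded function of $X$, then by the renewal-reward theorem the limit exists and equals the mean of $f$ under $\cE^{(N)}$. The process $Y$ also regenerates at the empty state, which has stationary probability $(1-\alpha)^N>0$. So the same statement holds for integrable functions of $Y$, with $\cH^{\otimes N}$ in place of $\cE^{(N)}$.

\section{An upper bound on the number of busy queues}\label{sec3}

Write $B=B_1$. The following bound is used for all three theorems.

\begin{prop}\label{propB}
Suppose that $D^2\alpha^D\le1/e$. Then, for every $F$, every local nonidling discipline and every $N\ge D$,
\[
\av{\one\{B>bN\}}\le C_3/N.
\]
\end{prop}

We first bound $B$ by the number of jobs in service in an auxiliary system with independent service times. This leads to inequality (\ref{key}) below, which has the form of the convolution equation familiar for many-server queues (see Reed \cite{R}). We then analyze (\ref{key}) by an argument modeled on F.~Riesz's rising sun lemma.

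\subsection*{Shadow queues}
Call a job \emph{secondary} if it joins a busy queue at a time $t$ with $B(t-)\le bN$. Call all other jobs \emph{primary}. A job can join a busy queue only if all of its sampled queues are busy. By (\ref{binom}), each queue therefore receives secondary jobs at rate at most $\varepsilon$.

Number the busy periods of all the queues $n=1,2,\ldots$ in the order in which they begin. Secondary jobs join the $n$th busy period with an intensity that is at most $\varepsilon$ during that period and is $0$ at other times. For each $n$, add \emph{phantom} jobs with the complementary intensity, so that the total intensity is $\varepsilon$ at all times. Phantom jobs have independent service times with distribution $F$, and they do not affect the network.

Let $\Pi_n$ be the point process of these secondary and phantom jobs, marked by their service times. In the filtration generated by the network and the phantom jobs, the $\Pi_n$ have no common points and have the deterministic compensators $\varepsilon\,dt\,F(ds)$. By Watanabe's characterization (\cite{JS}, Theorem II.4.8), they are independent Poisson processes. Moreover, their increments after a finite stopping time are independent of the entire history up to that time.

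With the $n$th busy period we associate a \emph{shadow queue}. It starts with the first job of that busy period, receives all later primary jobs of that busy period and all later jobs of $\Pi_n$, and works at rate $1$. It is removed when it first empties. Throughout the real busy period, the workload of the shadow queue is at least the real workload. Hence $B(t)$ is at most the number of shadow queues present at time $t$.

Number the primary jobs in order of arrival. Suppose that job $j$ arrives at time $t_j$, has service time $s_j$, and finds workload $w_j$ in its shadow queue, where $w_j=0$ if it starts a busy period. Let $J_j(t)$ be the work brought during $(t_j,t]$ by the corresponding process $\Pi_n$. Set
\begin{align*}
\sigma_j&=\inf\{t\ge t_j: t-t_j-J_j(t)\ge w_j\},\\
\tau_j&=\inf\{t\ge t_j: t-t_j-J_j(t)\ge w_j+s_j\}.
\end{align*}
These are stopping times, and $\tau_j$ is the time at which the shadow queue would empty if it received no primary job after $j$. If $l$ is the next primary job in the same shadow queue, then $\sigma_l=\tau_j$. The intervals $[\sigma_j,\tau_j)$ belonging to a shadow queue thus partition its lifetime, and
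\begin{equation}\label{tile}
B(t)\le\sum_j\one\{\sigma_j\le t<\tau_j\}.
\end{equation}

Let $G$ be the distribution of the length of an $M/G/1$ busy period with arrival rate $\varepsilon$ and service distribution $F$. Its mean is $\mu=1/(1-\varepsilon)$, and $\alpha\mu<b<1$ by (\ref{par}). Define the \emph{backlog}
\[
Q(t)=\#\{j:t_j\le t<\sigma_j\},
\]
with $Q(t)=0$ for $t\le0$.

\begin{lem}\label{lemKey}
There is a process $Z$, with $\av{Z^2}\le4N$, such that
\begin{equation}\label{key}
B(t)\le\alpha\mu N+\int_0^\infty\bigl(Q(t-y)-Q(t)\bigr)G(dy)+Z(t).
\end{equation}
\end{lem}

\begin{proof}
Fix $t$, and set
\[
H(t)=\sum_{j:\sigma_j\le t}\bar G(t-\sigma_j),\qquad
\xi_j=\one\{\sigma_j\le t\}\bigl(\one\{\tau_j>t\}-\bar G(t-\sigma_j)\bigr).
\]
By (\ref{tile}), $B(t)\le H(t)+\sum_j\xi_j$.

We claim that the $\xi_j$ are orthogonal. Let $n$ be the index of the shadow queue of job $l$. Let $\mathcal G_l$ be generated by the history strictly before $t_l$, by $t_l$ and $n$, by all of the processes $\Pi_{n'}$ with $n'\ne n$, and by $\Pi_n$ up to time $\sigma_l$.

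The routing of job $l$ does not depend on $s_l$, and the increments of the Poisson processes after $t_l$ are independent of the history up to $t_l$, including $s_l$. The time $\sigma_l$ is determined by $t_l$, $w_l$ and $\Pi_n$. By the strong Markov property of $\Pi_n$ at $\sigma_l$, the service time $s_l$ and the shift of $\Pi_n$ by $\sigma_l$ are independent of each other and of $\mathcal G_l$. Thus $\tau_l-\sigma_l$ has conditional distribution $G$, and $E[\xi_l\mid\mathcal G_l]=0$.

For $j<l$, the variable $\xi_j$ is $\mathcal G_l$-measurable, because either $j$ belongs to another shadow queue or $\tau_j\le\sigma_l$. This proves the claim. Since $E[\xi_l^2\mid\mathcal G_l]\le\one\{\sigma_l\le t\}\bar G(t-\sigma_l)$, it follows that $E(\sum_j\xi_j)^2\le EH(t)$.

Let $A$ be the Poisson process of all arrivals to the network. Then $\int_0^TH(t)\,dt\le\mu A(0,T]$, and so $\av{(\sum_j\xi_j)^2}\le\alpha\mu N\le N$. The number of $j$ with $\sigma_j\in(u,t]$ is at most $A(u,t]+Q(u)-Q(t)$. Therefore
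\begin{align*}
H(t)&=\int_0^\infty\#\{j:t-y<\sigma_j\le t\}\,G(dy)\\
&\le I(t)+\int_0^\infty\bigl(Q(t-y)-Q(t)\bigr)G(dy),
\end{align*}
where $I(t)=\int_{(0,t]}\bar G(t-u)A(du)$. Both the mean and the variance of $I(t)$ are at most $\alpha\mu N$. The lemma follows with $Z(t)=I(t)-EI(t)+\sum_j\xi_j$.
\end{proof}

\subsection*{Demonstration of Proposition \ref{propB}}
The backlog can increase only when a primary job joins a busy queue, which requires $B>bN$. But (\ref{key}) shows that $B>bN$ is unlikely when the backlog is near its past maximum. We combine these two facts using a slowly discounted maximum.

\begin{proof}[Proof of Proposition \ref{propB}]
Define $\eta>0$ by $(\alpha+2\eta)\mu=b$. We may assume that $\eta N\ge2$. Set
\[
\hat Q(t)=\sup_{u\le t}\bigl[Q(u)-\eta N(t-u)\bigr],\qquad \Gamma(t)=\hat Q(t)-Q(t)\ge0.
\]
Then $Q(t-y)-Q(t)\le\Gamma(t)+\eta Ny$, and (\ref{key}) gives
\[
B(t)\le(b-\eta\mu)N+\Gamma(t)+Z(t).
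\]
If $B>bN$ and $\Gamma<1$, then $Z>\eta N/2$. By Chebyshev's inequality,
\begin{equation}\label{near}
\av{\one\{B>bN,\ \Gamma<1\}}\le16/(\eta^2N).
\end{equation}

The process $\hat Q$ is nonnegative and starts at $0$. Between upward jumps of $Q$, it is continuous and nonincreasing, and it decreases at rate $\eta N$ whenever $\Gamma>0$. At an upward jump of $Q$, it increases by $(1-\Gamma(t-))^+$. Such jumps occur only at points of $A$ with $B(t-)>bN$. The total decrease of $\hat Q$ cannot exceed its total increase, so
\[
\eta N\int_0^T\one\{\Gamma(t)>0\}\,dt\le\int_{(0,T]}\one\{B(t-)>bN,\ \Gamma(t-)<1\}\,A(dt).
\]
The last integrand is predictable, and $A$ has intensity $\alpha N$. Taking expectations yields
\[
\av{\one\{\Gamma>0\}}\le(\alpha/\eta)\av{\one\{B>bN,\ \Gamma<1\}}.
\]
Together with (\ref{near}), this gives $\av{\one\{B>bN\}}\le16(1+\alpha/\eta)/(\eta^2N)$.
\end{proof}

\section{A coupling with independent cavity processes}\label{sec4}

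Assume that $\rho\le1/e$, and fix an equilibrium environment $\cH$. Quantities belonging to $Y$ will carry a prime. For a set $I$ of $D$ queues of $X$, let $\pi_i(I)$ be the probability that the JSQ rule selects $i$ from $I$. Define $\pi'_i(I)$ in the same way for $Y$. The arrival rates at a queue of $X$ and at a queue of $Y$ are
\[
a_i=\nu\sum_{I\ni i}\pi_i(I)\qquad\text{and}\qquad a'_i=\alpha_{z'_i}.
\]
We also use $\hat a_i=\nu\sum_{I\ni i}\pi'_i(I)$, the rate that a queue of $Y$ would have if $Y$ were a JSQ network. All of these rates are at most $\alpha D$. Let $\lambda$ and $\lambda'$ be the total arrival rates at the empty queues of $X$ and of $Y$.

At any time, some busy queues of $X$ will be \emph{paired} with busy queues of $Y$, and the other busy queues will be \emph{single}. Paired queues need not have the same label, but we use one index $i$ for both members of a pair. The rules are as follows.
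\begin{enumerate}
\item[(i)] At rate $\lambda\wedge\lambda'$, a uniformly chosen empty queue in each system receives a job, and these two queues form a pair. At rate $|\lambda-\lambda'|$, this happens only in the system with the larger rate, and the queue becomes single.
\item[(ii)] Both members of pair $i$ receive a job at rate $a_i\wedge a'_i$. At rate $|a_i-a'_i|$, only the member with the larger rate does. Single queues receive jobs at their own rates.
\item[(iii)] A pair is dissolved when one of its members empties. If the other member is still busy, it becomes single. A single queue stays single until it empties.
\item[(iv)] Jobs that arrive together have the same service time. All other service times are independent.
\end{enumerate}
A one-sided arrival in (i), or at a pair in (ii), will be called a \emph{mismatch}.

Section \ref{sec6} uses the coupling as stated. In Section \ref{sec7}, a pair is also dissolved at its first mismatch, and both members become single. In Section \ref{sec5}, where the discipline is FIFO, we replace (iv) by the following rule.
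\begin{enumerate}
\item[(iv$'$)] A service time is drawn when the service begins, and the two members of a pair use the same draw.
\end{enumerate}
The members of a pair then begin and complete their services together. In this case we drop the service times of waiting jobs from the state. Under both $\cE^{(N)}$ and $\cH$, they are i.i.d.\ given the rest of the state, so total variation distances are unaffected.

In each version, every queue has the prescribed arrival intensity and service distribution, and no two queues of the same system receive a job simultaneously. Hence $X$ and $Y$ have the correct laws.

Let $\cP$ be the set of pairs, and let $K$ be the total number of single queues in the two systems. Call pair $i$ \emph{unequal} if $z_i\ne z'_i$, and let $U$ be the number of unequal pairs.

\begin{prop}\label{propC}
Suppose that $\av{K+U}=o(N)$ in one of the three versions of the coupling. Then, for each $n$, $\cE^{(N,n)}\to\cH^{\otimes n}$ in total variation.
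\end{prop}

Before proving this, we separate out the arrivals whose sampled queues are all paired. For $i\in\cP$, set
\[
c_i=\nu\sum_{I\subset\cP,\ I\ni i}\pi_i(I),\qquad c'_i=\nu\sum_{I\subset\cP,\ I\ni i}\pi'_i(I).
\]
The effect of the other arrivals is measured by
\[
R=|\lambda-\lambda'|+\sum_{i\text{ single in }X}a_i+\sum_{i\text{ single in }Y}a'_i+\sum_{i\in\cP}\bigl(|a_i-c_i|+|a'_i-c'_i|\bigr).
\]
Set $\chi=\one\{B\vee B'>bN\}$ and $\Lambda=2N\chi+\sum_{i=1}^N|\hat a_i-a'_i|$.

\begin{lem}\label{lemR}
One has $R\le2\varepsilon K+\Lambda$. Moreover, $\av\chi\le C_4/N$ and $\av\Lambda\le C_5\sqrt N$.
\end{lem}

\begin{proof}
Replacing each $a'_i$ by $\hat a_i$, including in $\lambda'$, changes $R$ by at most $\sum_i|\hat a_i-a'_i|$. Set $h(n)=\nu\binom nD$. After the replacement, the first term of $R$ is $|h(B)-h(B')|$. The other terms from $X$ add up to $h(B)-h(|\cP|)$, and those from $Y$ add up to $h(B')-h(|\cP|)$. The total is
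\[
2\bigl[h(B\vee B')-h(|\cP|)\bigr],
\]
which is always at most $2N$. By (\ref{binom}), $h(n)-h(n-1)\le\varepsilon$ for $n\le bN$. Since $B\vee B'-|\cP|\le K$, the total is at most $2\varepsilon K$ when $\chi=0$. This proves the first claim.

Under $\cH^{\otimes N}$, $B'$ is binomial with parameters $N$ and $\alpha<b$. The bound on $\av\chi$ follows from Chebyshev's inequality and Proposition \ref{propB}.

Under the same measure, and given the state $Y_i$, the ratio $\hat a_i/(\alpha D)$ is a $U$-statistic of order $D-1$ in the other $N-1$ states. Its kernel takes values in $[0,1]$, and its mean is $a'_i/(\alpha D)$. Its variance is thus at most $(D-1)/(N-1)\le D/N$ (Hoeffding \cite{H}). Hence
\begin{equation}\label{ustat}
E\bigl[|\hat a_i-a'_i|\bigm|Y_i\bigr]\le D^{3/2}N^{-1/2},
\end{equation}
and the bound on $\av\Lambda$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
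If $I\subset\cP$ contains no unequal pair, then $\pi(I)=\pi'(I)$. At most $U\binom{N-1}{D-1}$ sets do contain one, so $\sum_{i\in\cP}|c_i-c'_i|\le2\alpha DU$. Mismatches therefore occur at rate at most $R+2\alpha DU$. By Lemma \ref{lemR} and the hypothesis, this rate has time average $o(N)$.

Call a pair \emph{intact} if it has had no mismatch. The members of an intact pair are in the same state, and so they empty together. Let $\Delta$ be the number of busy queues of $Y$ that are not in intact pairs. Each such queue has been involved in a mismatch during its current busy period, and each mismatch involves at most one queue of $Y$. Separating the busy periods of age at least $\ell$ from the others gives
\[
\av\Delta\le\ell\av{R+2\alpha DU}+N\cH(\text{the busy period has age at least }\ell).
\]
Letting $N\to\infty$ and then $\ell\to\infty$ shows that $\av\Delta=o(N)$.

Match the members of the intact pairs, and also as many empty queues as possible. This produces a relabeling under which $X$ and $Y$ differ in at most $\Delta+K$ coordinates. For a measurable set $\mathcal S\subset S^n$, consider the fraction of ordered $n$-tuples of distinct queues whose states lie in $\mathcal S$. Its values for $X$ and $Y$ differ by at most $n(\Delta+K)/N$. Averaging over time and using exchangeability,
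\[
\sup_{\mathcal S}\bigl|\cE^{(N,n)}(\mathcal S)-\cH^{\otimes n}(\mathcal S)\bigr|\le n\av{\Delta+K}/N\to0.\qedhere
\]
\end{proof}

In each of the remaining sections, we verify the hypothesis of Proposition \ref{propC} using a nonnegative function $L$ of the coupled state, with $L=0$ at time $0$. Write $\cA L$ for its drift, that is, its time derivative between jumps plus the sum of the arrival rates multiplied by the corresponding mean jumps. The rates are bounded for fixed $N$, and the work arriving by time $T$ is integrable, so $0\le EL(T)=E\int_0^T\cA L\,dt$. Hence, for nonnegative $f$ and $g$,
\begin{equation}\label{drift}
\cA L\le-f+g\quad\text{implies}\quad\av f\le\av g.
\end{equation}
We will not need $L$ to have a finite mean in equilibrium, which is what allows heavy-tailed $F$.

\section{The case where the discipline is FIFO}\label{sec5}

Here we assume (\ref{condF}) and use the coupling with rule (iv$'$). Theorem \ref{thmF} rests on two propositions.

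\begin{prop}\label{propF1}
$\av K\le C_6\sqrt N$.
\end{prop}

\begin{prop}\label{propF2}
$\av U=o(N)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmF}]
The ansatz follows from Lemma \ref{lemEnv} and Propositions \ref{propC}, \ref{propF1} and \ref{propF2}. The bound on $B$ follows from Proposition \ref{propF1}, since $|B-B'|\le K$ and $\av{|B'-\alpha N|}\le\sqrt N$.
\end{proof}

\subsection*{Demonstration of Proposition \ref{propF1}}
We use the fact that an arrival with the same sampled queues in two systems cannot increase the $\ell^1$ distance between their queue lengths. This was used for exponential service times by Luczak--McDiarmid \cite{LM}; the short argument is included below.

\begin{proof}[Proof of Proposition \ref{propF1}]
Set
\[
L=\sum_{i\in\cP}|z_i-z'_i|+\sum_{\text{single queues}}(z-1+r),
\]
where $r$ is the residual service time of the job in service. Between jumps, $L$ decreases at rate $K$.

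A service completion changes $L$ only if a single queue then starts a new service. This includes the case of a queue that has just become single. The change is $s-1$, where $s$ is the newly drawn service time. By Wald's equation, these jumps contribute $0$ to $EL(T)$, and so they do not affect (\ref{drift}).

An arrival that creates a single queue, or joins one, adds $1$ to $L$ in mean. Arrivals at pair $i$ contribute $g_i(a_i-a'_i)$ to the drift, where $g_i(u)=|u|$ if $z_i=z'_i$, and $g_i(u)=u\,\mathrm{sgn}(z_i-z'_i)$ otherwise. Since $g_i$ is $1$-Lipschitz,
\begin{equation}\label{driftF}
\cA L\le-K+R+\sum_{i\in\cP}g_i(c_i-c'_i).
\end{equation}

We claim that the last sum is at most $0$. For $I\subset\cP$, break ties in both systems by the same uniformly random ordering of $I$. Let $i$ and $j$ be the pairs then selected in $X$ and in $Y$. The functions $g_i$ are convex and positively homogeneous, so it suffices to check that $g_i(1)+g_j(-1)\le0$ whenever $i\ne j$.

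In that case $z_i\le z_j$ and $z'_j\le z'_i$. One of these inequalities is strict, because the same ordering is used in both systems. Thus $z_i-z'_i<z_j-z'_j$, and either $z_i<z'_i$ or $z_j>z'_j$. So one of $g_i(1)$ and $g_j(-1)$ equals $-1$, which proves the claim.

By (\ref{driftF}) and Lemma \ref{lemR}, $\cA L\le-(1-2\varepsilon)K+\Lambda$. Since $\varepsilon\le1/e<1/2$, the proposition follows from (\ref{drift}).
\end{proof}

\subsection*{Demonstration of Proposition \ref{propF2}}
An unequal pair has a positive chance of producing a single queue, so unequal pairs cannot be common when single queues are rare.

\begin{proof}[Proof of Proposition \ref{propF2}]
Let $M(T)$ be the number of pairs that are dissolved by time $T$ and leave a single queue. Each such queue begins a new service at that moment. With $q=\int(s\wedge1)F(ds)>0$, this gives
\[
q\,EM(T)\le\int_0^{T+1}EK(t)\,dt.
\]

Let $U^{(k)}$ count the unequal pairs with $z'_i\le k$ whose current service has residual time at most $k$. Consider one of them at time $t$. With conditional probability at least $p_k=2^{-k}e^{-6Dk}$, neither member receives a job during $(t,t+3k]$, and the next $k$ service times assigned to the pair are at most $2$. (Here $F(2)\ge1/2$ by Markov's inequality.) On this event, the shorter member empties by time $t+3k$ and leaves the other member single. Hence
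\[
p_kEU^{(k)}(t)\le E[M(t+3k)-M(t)].
\]
Integrating over $t$ gives $\av{U^{(k)}}\le3k\av K/(p_kq)$. By Proposition \ref{propF1},
\[
\av U\le\frac{3kC_6}{p_kq}\sqrt N+N\cH(z>k\text{ or }r>k).
\]
Let $N\to\infty$ and then $k\to\infty$.
\end{proof}

\section{The case where the discipline is PS or LIFO}\label{sec6}

Here we assume (\ref{condP}) and use the coupling (i)--(iv). By Lemma \ref{lemEnv}, $P_m=\alpha^{(D^m-1)/(D-1)}$. Since $D^m\ge Dm$ and $\kappa\le1/20$,
\begin{equation}\label{small}
\alpha_m\le\alpha DP_m^{D-1}=D\alpha^{D^m}\le20^{-m}\qquad\text{for }m\ge1.
\end{equation}
Let $U_m$ be the number of unequal pairs with $z_i\wedge z'_i=m$.

\begin{prop}\label{propP}
One has
\[
\Bigl\langle K+\sum_{m\ge1}\frac{U_m}{m(m+1)}\Bigr\rangle\le C_7\sqrt N.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmP}]
By the proposition, $\av{K+\sum_{m<k}U_m}\le C_7k^2\sqrt N$. Since $\sum_{m\ge k}U_m\le B'_k$, it follows that $\av{K+U}\le C_7k^2\sqrt N+NP_k$ for every $k$. So $\av{K+U}=o(N)$, and the ansatz follows from Lemma \ref{lemEnv} and Proposition \ref{propC}. Also,
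\[
|B_k-B'_k|\le K+\sum_{m<k}U_m\qquad\text{and}\qquad\av{|B'_k-NP_k|}\le\sqrt N,
\]
which together give (\ref{insens}).
\end{proof}

\subsection*{Demonstration of Proposition \ref{propP}}
Under these disciplines, one extra job shifts the residual service times of the other jobs at its queue. We need a distance between states that accounts for this with constants that do not depend on $F$.

\begin{lem}\label{lemD}
For each of PS and LIFO, there are a pseudometric $d$ on $S$ and a function $\gamma\ge0$ on $S^2$ with the following properties. Let $x$ and $x'$ be states with $z$ and $z'$ jobs.
\begin{enumerate}
\item[(a)] Adding a job with service time $s$ to one of the states increases $d(x,x')$ by at most $4s$.
\item[(b)] If $z=z'\ge1$, adding the same job to both states, with service time drawn from $F$, increases $d(x,x')$ by at most $3\gamma(x,x')$ in mean.
\item[(c)] In the absence of arrivals, $d(x,x')$ is Lipschitz in time. Its derivative is almost everywhere at most
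\[
\begin{cases}
-1&\text{if exactly one of the states is empty},\\
-2/[m(m+1)]&\text{if }z\ne z'\text{ and }m=z\wedge z'\ge1,\\
-\gamma(x,x')/z&\text{if }z=z'\ge1.
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
For LIFO, list the residual service times $r_1,r_2,\ldots$ from the oldest job to the newest, with $r_k=0$ for $k>z$. Set $\gamma=0$ and
\[
d(x,x')=\sum_{k\ge1}(3-2/k)|r_k-r'_k|.
\]
Properties (a) and (b) are immediate. Service changes only $r_z$ and $r'_{z'}$, each at rate $-1$. If $z=z'$, then $d$ is constant. If $z>z'=0$, it decreases at rate $3-2/z\ge1$. If $z>z'=m\ge1$, its derivative is at most $(3-2/m)-(3-2/z)\le-2/[m(m+1)]$.

For PS, list the residual service times in decreasing order, again followed by zeros. Set
\[
\Psi(r)=\int_0^r\bar F(u)\,du,\qquad\Theta(r)=r+\int_0^r\Psi(u)\,du.
\]
Since $F$ has mean $1$, $\Theta'$ is nondecreasing with values in $[1,2]$. Define
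\[
d(x,x')=|\Theta(r_1)-\Theta(r'_1)|+4\sum_{k\ge2}|r_k-r'_k|,\qquad\gamma(x,x')=|\Psi(r_1)-\Psi(r'_1)|.
\]
Adding a job with service time $s$ moves the sorted list by $s$ in $\ell^1$, which gives (a).

Let $n(u)=\#\{k:r_k>u\}$, and define $n'(u)$ similarly. Since both lists are sorted,
\[
d(x,x')=4\int_0^\infty|n(u)-n'(u)|\,du-\int_{r_1\wedge r'_1}^{r_1\vee r'_1}(3-\Psi(u))\,du.
\]
Adding the same job to both states leaves the first integral unchanged, and removes from the second integral the part with $u<s$. The mean increase is therefore at most $3\int_{r_1\wedge r'_1}^{r_1\vee r'_1}\bar F(u)\,du=3\gamma$, which is (b).

Under service, the positive $r_k$ decrease at rate $1/z$, and the positive $r'_k$ at rate $1/z'$. If $z=z'$, only the first term of $d$ changes, and its derivative is $-\gamma/z$. If $z>z'=0$, then $d$ decreases at rate at least $1$.

Suppose that $z>z'=m\ge1$, and set $\delta=1/m-1/z$. The derivative of $\Theta(r_1)-\Theta(r'_1)$ is
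\[
-\bigl(\Theta'(r_1)-\Theta'(r'_1)\bigr)/z+\delta\,\Theta'(r'_1),
\]
so the first term of $d$ grows at rate at most $2\delta$. The terms with $2\le k\le m$ grow at total rate at most $4(m-1)\delta$. The terms with $m<k\le z$ decrease at total rate $4(z-m)/z=4m\delta$. The derivative of $d$ is thus at most $-2\delta\le-2/[m(m+1)]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propP}]
Set
\[
L=\sum_{i\in\cP}d(x_i,x'_i)+\sum_{\text{single queues}}d(x,0).
\]
This does not jump at departures, or when a pair is formed or dissolved.

At a pair with $z_i=z'_i=z$, simultaneous arrivals occur at rate at most $\alpha_z$, and $3\alpha_z\le1/z$ by (\ref{small}). By Lemma \ref{lemD}(b) and (c), their contribution to the drift is offset by service. We bound the contributions of all other arrivals by Lemma \ref{lemD}(a). This gives
\begin{equation}\label{driftP}
\cA L\le-K-\sum_{m\ge1}\frac{2U_m}{m(m+1)}+4R+4R^*,
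\end{equation}
where
\[
R^*=\sum_{i\in\cP:\,z_i=z'_i}|c_i-c'_i|+\sum_{i\in\cP:\,z_i\ne z'_i}(c_i+c'_i).
\]

To bound $R^*$, consider a set $I\subset\cP$ of $D$ pairs, and let $m=\min_{i\in I}(z_i\wedge z'_i)$. Suppose that none of the pairs attaining this minimum is unequal. Then these pairs are precisely the shortest queues of $I$ in both systems, and $I$ contributes nothing to $R^*$. Otherwise, $I$ contributes at most $2\nu$. In that case it contains a pair counted in $U_m$, and each of its queues in $Y$ has at least $m$ jobs. By (\ref{binom}) and (\ref{small}),
\[
R^*\le2\alpha D\sum_{m\ge1}U_m(B'_m/N)^{D-1}\le2\sum_{m\ge1}20^{-m}U_m+2D^2\zeta,
\]
where $\zeta=\sup_{m\ge1}|B'_m-NP_m|$, and where we used $\sum_mU_m\le N$. Bounding $\zeta^2$ by the sum of the squares shows that $\av\zeta\le(N\sum_{m\ge1}P_m)^{1/2}$.

Now $8\varepsilon\le4/5$, and $8\cdot20^{-m}\le1/[m(m+1)]$ for all $m\ge1$. So (\ref{driftP}) and Lemma \ref{lemR} give
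\[
\cA L\le-\frac15K-\sum_{m\ge1}\frac{U_m}{m(m+1)}+4\Lambda+8D^2\zeta.
\]
The proposition follows from (\ref{drift}).
\end{proof}

\section{The case where the discipline is arbitrary}\label{sec7}

We now use the version of the coupling in which a pair is dissolved at its first mismatch. All pairs are then intact, so $U=0$ and $c_i=c'_i$.

\begin{prop}\label{propG}
If \textup{(\ref{condG})} holds, then $\av K=o(N)$.
\end{prop}

Theorem \ref{thmG} follows from Lemma \ref{lemEnv} and Propositions \ref{propC} and \ref{propG}. The next proposition shows that (\ref{condG}) cannot be replaced by a requirement that $D$ be large in terms of $\alpha$ alone. The discipline it uses depends on the history of the busy period.

\begin{prop}\label{propEx}
Suppose that $D\ge2$ and $D\alpha^D<1$. There are a two-point distribution $F$ of mean $1$ and a local nonidling discipline for which there are at least two equilibrium environments.
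\end{prop}

\subsection*{Demonstration of Proposition \ref{propG}}
With no information on the discipline, we charge each mismatch with the entire workload of the pair. This is where the second moment enters.

\begin{proof}[Proof of Proposition \ref{propG}]
Let $L$ be the total workload of the single queues. A mismatch at pair $i$ adds $2w'_i+1$ to $L$ in mean. Since $c_i=c'_i$,
\begin{equation}\label{driftG}
\cA L\le-K+R+2\sum_{i\in\cP}w'_i|a_i-\hat a_i|+2\sum_{i=1}^Nw'_i|\hat a_i-a'_i|.
\end{equation}

For $i\in\cP$, one has $|a_i-\hat a_i|\le(a_i-c_i)+(\hat a_i-c'_i)$. A sampled set that contributes to either difference consists of $i$, a single queue and $D-2$ further busy queues. For $2\le n\le bN$,
\[
\nu\binom{n-2}{D-2}\le\alpha D\,\frac{D-1}{N-1}\,b^{D-2}\le\frac{D\varepsilon}{bN}.
\]
Hence $|a_i-\hat a_i|\le D\varepsilon K/(bN)$ when $\chi=0$, and $|a_i-\hat a_i|\le D$ always. Setting $W=|\sum_{i=1}^Nw'_i-N\bar w|$, we obtain
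\[
2\sum_{i\in\cP}w'_i|a_i-\hat a_i|\le\frac{2D\varepsilon\bar w}{b}K+2D\bar wN\chi+2DW.
\]
By (\ref{par}), (\ref{wbar}) and (\ref{condG}), and since $\kappa\le1/20$,
\[
\frac{2D\varepsilon\bar w}{b}\le\frac{e\rho m_2}{(1-\kappa)^2}<\frac13\qquad\text{and}\qquad2\varepsilon\le\frac15.
\]
Substituting these bounds and Lemma \ref{lemR} into (\ref{driftG}) gives
\[
\cA L\le-\frac25K+\Lambda+2D\bar wN\chi+2DW+2\sum_{i=1}^Nw'_i|\hat a_i-a'_i|.
\]
Each of the last four terms has time average $o(N)$. This follows from Lemma \ref{lemR} for the first two, from the law of large numbers in $L^1$ for the third, and from (\ref{ustat}) for the fourth. Now apply (\ref{drift}).
\end{proof}

\subsection*{Demonstration of Proposition \ref{propEx}}
A queue can estimate $P_2$ from its own arrivals. We let it hold on to its jobs when the estimate is high and release them when the estimate is low.

\begin{proof}[Proof of Proposition \ref{propEx}]
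We use $\cK$, $V_k$ and $\Phi$ from the proof of Lemma \ref{lemEnv}. Fix $\kappa<p_-<p_+<1$, and set
\[
\cK_-=\{P\in\cK:P_2\le\alpha p_-\},\qquad\cK_+=\{P\in\cK:P_2\ge\alpha p_+\}.
\]
By (\ref{rates}), $\alpha_1$ is strictly increasing in $P_2$. So there are $\theta,\delta>0$ with $\alpha_1<\theta-\delta$ on $\cK_-$ and $\alpha_1>\theta+\delta$ on $\cK_+$.

For large $\ell$, let $F$ put mass $1/(\ell+1)$ at $\ell$ (long jobs) and the remaining mass at $1/\ell$ (short jobs). Then $F$ has mean $1$, and $m_2\le\ell$. Each busy period begins under LIFO. If more than $\theta\sqrt\ell$ further jobs have arrived by age $\sqrt\ell$, the server switches, for the rest of the busy period, to sharing its capacity equally among the jobs with the largest residual service time. After such a switch, no job departs before the busy period ends.

Call a busy period \emph{typical} if its first job is long, no other long job arrives by age $\sqrt\ell$, and the number of further arrivals by that age is within $\delta\sqrt\ell$ of $\alpha_1\sqrt\ell$. All limits below are as $\ell\to\infty$, uniformly in $P\in\cK$.

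Suppose that the first job is long. Another long job arrives by age $\sqrt\ell$ with probability at most $\ell^{-1/2}$. The short jobs arriving by then bring mean work at most $\ell^{-1/2}$. So, with probability tending to $1$, the arrivals up to that age coincide with a Poisson process of rate $\alpha_1$, and the busy period is typical.

The dominating $M/G/1$ busy period, started from a long job, has mean $\ell/(1-\kappa)$ and variance $\kappa\ell m_2/(1-\kappa)^3=O(\ell^2)$. Started from a short job, it has mean $O(1/\ell)$. By the Cauchy--Schwarz inequality, $E[V_1;\text{not typical}]\to0$.

For $P\in\cK_+$, a typical busy period switches, and it holds at least two jobs from the next arrival onward. Hence
\[
E[V_1-V_2]\le\frac{\sqrt\ell+1/\theta}{\ell+1}+o(1)\to0,
\]
and $EV_2/EV_1\to1$. For $P\in\cK_-$, a typical busy period stays under LIFO, and so it spends exactly time $\ell$ with one job. Hence $E[V_1-V_2]\ge1-o(1)$. Since $EV_1\le1/(1-\kappa)$, this gives $EV_2/EV_1\le\kappa+o(1)$.

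For large $\ell$, the map $\Phi$ in (\ref{Phi}) therefore sends each of the disjoint compact convex sets $\cK_-$ and $\cK_+$ into itself. It has a fixed point in each, and, as in Lemma \ref{lemEnv}, these give two different equilibrium environments.
\end{proof}

\end{document}
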